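\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal Contracts for Time-Inconsistent Agents\\ with Arbitrary Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How cheaply can a time-inconsistent agent be brought to finish a project? In the task graph model of Kleinberg and Oren, optimal prohibitions, optimal rewards and optimal penalties are all NP-hard to compute, and even to approximate. This holds already for the simplest form of present bias.

We optimize over all contracts instead. A contract may forbid tasks, pay non-negative rewards, offer menus and remember the past. We show that for a naive agent the cheapest motivating contract can be computed exactly in polynomial time. This holds for every discount function, including quasi-hyperbolic and hyperbolic ones, and also when tasks have random outcomes. The contract never costs more than the best motivating subgraph or reward configuration, and it can cost exponentially less. We also give polynomial-time algorithms for a designer who can only withhold a fixed prize or charge fees, and for a designer who does not know the agent's present bias.

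The agent's naivety is essential. For a sophisticated agent the problem remains polynomially solvable under quasi-hyperbolic discounting, but under hyperbolic discounting it is PSPACE-hard.
\end{abstract}

\section{Introduction}
People regularly drop plans that they made only a day before, although they have learned nothing new. The usual explanation is that they do not discount the future exponentially~\cite{A,FLO}. A day's delay matters much if it starts now and little if it starts next month, so the ranking of two plans can flip as time passes. Anyone who designs a course, a therapy or a wage scheme has to reckon with such {\em time-inconsistent behavior}.

Consider the following {\em translation problem}. Bob is to translate one page a day for $1000$ days, and each page costs him an effort of $1$. He weighs anything that lies $k$ days ahead by $1/(k+1)$, and he quits as soon as the rest of the job no longer seems worthwhile. The project has no distractions that could be forbidden, and any fixed table of payments that keeps Bob at work adds up to at least $1000$. Now suppose that the publisher offers him a choice every day. Bob may translate the page for a small fee, or he may give up all further fees in return for a large bonus at the end. If the amounts are chosen well, Bob intends every day to switch to the bonus tomorrow, and he never does. He finishes the book for a total of less than $72$. So the cheapest way to motivate an agent can be far from any static placement of rewards. We will see that it is also much easier to find.

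{\bf Previous work:} Kleinberg and Oren~\cite{KO} model a project as a directed acyclic graph with $n$ vertices. The agent multiplies all future costs and rewards by one factor $\beta$, and it is {\em naive}, i.e.\ it expects to follow its current plan. They ask how such an agent can be motivated most cheaply by deleting edges or by placing rewards, and how a population with different biases can be served.

The answers have been largely negative. Tang et al.~\cite{TT} prove NP-hardness for edge deletion and for several reward problems. Albers and Kraft~\cite{AK}, whose paper is our starting point, show that the best efficient approximation ratio for edge deletion is $\Theta(\sqrt n)$, unless ${\rm P}={\rm NP}$. For reward configurations, in which only collected rewards count, they rule out every finite ratio. They propose quasi-hyperbolic discounting as the next case to study. In later work they show that penalty fees can be approximated within $2$ but not within $1.08192$~\cite{AK2}, and they obtain the factor $2$ for an uncertain bias as well~\cite{AK3}. Fomin and Str{\o}mme~\cite{FS} find motivating paths in linear time, but show that one branching vertex already causes NP-hardness. Exact algorithms are otherwise known for restricted projects, see e.g.~\cite{AMK,BDIS}. Kleinberg, Oren and Raghavan~\cite{KOR} extend the model to {\em sophisticated\/} agents, who foresee their own behavior.

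Our work uses an idea from behavioral contract theory: a naive agent can be offered one option that it plans to take and another that it really takes~\cite{ES,HK}. Englmaier, Fahn and Schwarz~\cite{EFS} apply it to long-term employment with limited liability. Gottlieb and Zhang~\cite{GZ} use it to reduce long-term consumption contracts to a problem with a time-consistent consumer, by an argument that is not confined to quasi-hyperbolic discounting. Theorem~\ref{th:equiv} below is a counterpart of their reduction for task graphs. These papers characterize contracts in particular economic settings and do not treat combinatorial projects. On the algorithmic side, Zhang, Cheng and Conitzer~\cite{ZCC} solve Markov decision processes in which a time-consistent agent may leave. Theorem~\ref{th:exp} adapts their search over supporting lines.

{\bf Our contribution:} The hardness results above concern incentives that are attached to the vertices and edges of the graph once and for all. We remove this restriction and solve the resulting design problem. The discount function is an arbitrary part of the input, and tasks may have random outcomes. Subgraphs and reward configurations are special contracts, so our solutions are at least as cheap as the optimal solutions of both problems in~\cite{AK}. Those two problems themselves remain hard, of course.

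In Section~\ref{sec:equiv} we show that a naive agent can be replaced by an exponential discounter whose tasks have modified, possibly negative, costs.

In Section~\ref{sec:opt} we prove our main result. A motivating contract of minimum budget can be computed in polynomial time, and so can one of minimum expected payment.

In Section~\ref{sec:limits} we weaken the designer in two ways. First, it may not promise anything beyond a given prize, and can only forbid tasks, withhold the prize and possibly charge fees. Whenever a motivating subgraph or penalty scheme exists, we efficiently find a motivating contract for the same prize. Secondly, the designer may know only a finite set that contains the present bias. We compute an optimal contract for the whole population, provided that it is signed before the work begins.

In Section~\ref{sec:soph} we turn to sophisticated agents. The problem stays in P for quasi-hyperbolic discounting. For hyperbolic discounting it is PSPACE-hard, and it is NP-hard even without random outcomes.

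\section{The formal model}\label{sec:model}
A {\em task graph\/} $G$ has $n$ vertices, partitioned into {\em days\/} $V_0=\{s\},V_1,\dots,V_H=\{t\}$. Every $v\in V_i$ with $i<H$ has a non-empty set $A(v)$ of tasks, and there are $m$ tasks in total. A task $a\in A(v)$ has a cost $c(a)\ge0$ and leads to $w\in V_{i+1}$ with probability $p(a,w)$. Sums over $w$ range over the {\em outcomes\/} of $a$, i.e.\ the vertices with $p(a,w)>0$. We call $G$ {\em deterministic\/} if every task has one outcome. A graph of Kleinberg and Oren is brought into this form by indexing its vertices with the day and letting the agent wait at no cost from completion until day $H$. Thus rewards may be deferred, but not beyond day $H$.

A {\em discount function\/} is a sequence $1=D(0)\ge D(1)\ge\dots\ge D(H)>0$. It is {\em quasi-hyperbolic\/} if $D(k)=\beta\delta^k$ for $k\ge1$, with $\beta,\delta\in(0,1]$. The model of~\cite{KO,AK} is the case $\delta=1$. It is {\em hyperbolic\/} if $D(k)=1/(1+\kappa k)$ with $\kappa>0$. All input numbers are rational and encoded in binary.

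A {\em contract\/} is a finite graph of the same kind. We call its vertices {\em nodes\/} and its tasks {\em options}. Every node $x$ is a copy of a vertex $v$ of $G$ and carries a reward $r(x)\ge0$, which is paid on arrival. Unless $v=t$, the node has a non-empty menu of options. Every option is a copy of some task $a\in A(v)$. It costs $c(a)$ and leads to a random node, which is a copy of $w$ with total probability $p(a,w)$. There is one first node, whose reward we ignore. It is a copy of $s$, although in inductions we also use contracts that start at other vertices.

A vertex or task may have any number of copies, including none. Hence a contract can forbid a task, remember the history and offer the same task on different terms. It can also hold a {\em lottery}, by splitting an outcome among several nodes. It cannot create tasks or alter their costs and outcomes.

A {\em plan\/} $\sigma$ at a node $x$ of day $i$ prescribes an option for every possible course of events up to day $H$. Let $c_l$ and $r_l$ be its expected cost and reward on day $i+l$. Its value on day $i$, and its value as seen from the day before if $i\ge1$, are
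\[u(\sigma)=\sum_{l\ge1}D(l)r_l-\sum_{l\ge0}D(l)c_l,\qquad
\tilde u(\sigma)=\sum_{l\ge1}D(l+1)r_l-\sum_{l\ge0}D(l+1)c_l .\]
Let $y(x)=\max_\sigma u(\sigma)$ and $\tilde y(x)=\max_\sigma\tilde u(\sigma)$. Both are $0$ on day $H$. The {\em value of an option\/} is that of the best plan starting with it. For a copy of $a$ that leads to the random node $x'$, this value is
\begin{equation}\label{eq:option}
-c(a)+\E\bigl[D(1)r(x')+\tilde y(x')\bigr].
\end{equation}

The naive agent abandons the project at $x$ if $y(x)<0$. Otherwise it takes an option of value $y(x)$, and on the next day it plans anew. As is customary in contract theory, the designer recommends one of the best options and the agent follows the recommendation. A contract is {\em motivating\/} if the agent reaches day $H$ with probability $1$. Its {\em budget\/} is the largest total reward on a walk that the agent takes with positive probability. Its {\em expected payment\/} is the expected total reward. As in~\cite{AK}, only collected rewards count.

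The papers~\cite{AK,AK2} break ties adversarially. This does not change the optimal budget or expected payment, taken as an infimum.

\begin{proposition}\label{prop:ties}
For any $\varepsilon>0$, a motivating contract can be modified so that every recommended option is the unique best one and every walk pays at most $\varepsilon$ more.
\end{proposition}
\begin{proof}
Split every node of day $j\ge1$ into a copy that is entered by recommended options and a copy that is entered by all others. Add $\varepsilon2^{-j}$ to the reward of the first copy. On day $i$ the value of the recommended option grows by at least $D(1)\varepsilon2^{-i-1}$. The value of any other option grows by at most $D(1)\varepsilon\sum_{j=i+2}^H2^{-j}$, which is less.
\end{proof}

To illustrate the model, we return to the translation problem. Here $G$ is a path of $H$ tasks of cost $1$. A fixed table pays some $r_l$ on day $l$. Since $D$ is non-increasing, Bob continues on day $i$ only if $\sum_{l=i}^{H-1}D(l-i)(r_{l+1}-1)\ge0$. Define weights $\omega_i$ by $\sum_{i\le l}\omega_iD(l-i)=1$ for all $l<H$. They are non-negative by induction, because $\omega_0=1$ and $\omega_l\ge1-\sum_{i<l}\omega_iD(l-1-i)=0$. Adding up the inequalities with these weights gives $\sum_lr_l\ge H$. We derive the cheap contract at the end of the next section.

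\section{Reducing to a time-consistent agent}\label{sec:equiv}
Under a general discount function, the agent values the same future differently on each earlier day. It therefore seems that a designer must keep track of up to $H$ numbers. We show that one number suffices.

For $1\le j<H$ and $w\in V_j$ let
\[\gamma_j=\max_{1\le k\le H-j}\frac{D(k+1)}{D(k)},\qquad
g(w)=\max\sum_{l\ge0}\bigl(\gamma_jD(l)-D(l+1)\bigr)c_l .\]
The second maximum ranges over all ways of choosing tasks in $G$ from $w$ on, and $c_l$ is the expected cost on day $j+l$. For fixed $j$ this is an ordinary Markov decision process. Backward induction solves it in polynomial time with one task per vertex, and neither memory nor randomization yields more. We set $\gamma_H=1$ and $g(t)=0$.

\begin{lemma}\label{lem:decoy}
Let $x$ be a copy of $w\in V_j$ with $j\ge1$. Then $\tilde y(x)\le\gamma_jy(x)+g(w)$. If $y(x)\ge0$, then equality can be achieved, without changing $y(x)$, by adding at most one option at $x$ and at most $n$ new nodes.
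\end{lemma}
\begin{proof}
For $j=H$ both sides are $0$. Let $j<H$ and let $\sigma$ be a plan at $x$. Rewards are non-negative and $D(l+1)\le\gamma_jD(l)$ for $1\le l\le H-j$. Hence
\[\tilde u(\sigma)\le\gamma_ju(\sigma)+\sum_{l\ge0}\bigl(\gamma_jD(l)-D(l+1)\bigr)c_l\le\gamma_jy(x)+g(w).\]

For the second claim, attach to $x$ a new copy of the part of $G$ after $w$, keeping only the tasks that attain $g(w)$. We call the new option at $x$ a {\em decoy}. Let $c_l$ be the expected costs of the unique plan $\sigma$ that starts with it, and let $k$ attain $\gamma_j$. Place the reward
\[\frac{y(x)+\sum_{l\ge0}D(l)c_l}{D(k)}\ge0\]
on all new nodes of day $j+k$, and nothing on the other new nodes. Then $u(\sigma)=y(x)$, and both inequalities above are tight.
\end{proof}

Let $\Gamma_i=\gamma_1\cdots\gamma_i$, with $\Gamma_0=1$. For $i<H$ we define the {\em weight\/} of day $i$ and the {\em net cost\/} of a task $a$ of that day as
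\[q_i=\Gamma_iD(1),\qquad e(a)=\Gamma_i\Bigl(c(a)-\sum_wp(a,w)g(w)\Bigr).\]
Note that $q_0\ge\dots\ge q_{H-1}>0$. A {\em schedule\/} is a contract in which every menu has one option and every node is reached with positive probability. Its budget and expected payment refer to its complete walks. The {\em balance\/} $z(x)$ of a node is $0$ on day $H$. For a node of day $i<H$ with task $a$ and random successor $x'$ it is
\begin{equation}\label{eq:balance}
z(x)=-e(a)+\E\bigl[q_ir(x')+z(x')\bigr].
\end{equation}
A schedule is {\em solvent\/} if all balances are non-negative. This is the participation constraint of a time-consistent agent who has the one-day discount factors $\gamma_j$.

\begin{theorem}\label{th:equiv}
{\rm(a)} In a motivating contract, the nodes and options used by the agent form a solvent schedule, and $\Gamma_iy(x)\le z(x)$ for each of its nodes $x$ of day $i$.

{\rm(b)} Every solvent schedule can be extended in polynomial time to a motivating contract in which the agent follows the schedule and $\Gamma_iy(x)=z(x)$ for each of these nodes.
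\end{theorem}
\begin{proof}
(a) We use backward induction. By~\eqref{eq:option} and Lemma~\ref{lem:decoy}, a visited node $x$ with recommended task $a$ satisfies
\[0\le\Gamma_iy(x)\le-e(a)+\E\bigl[q_ir(x')+\Gamma_{i+1}y(x')\bigr]\le z(x).\]

(b) Process the days backwards. Suppose that all scheduled nodes $x'$ of day $i+1$ satisfy $\Gamma_{i+1}y(x')=z(x')$ and attain equality in Lemma~\ref{lem:decoy}. By~\eqref{eq:option}, the scheduled option at a node $x$ of day $i$ then has value $z(x)/\Gamma_i\ge0$. If $i\ge1$, add the decoy of Lemma~\ref{lem:decoy} at $x$. This affects neither $y(x)$ nor any later node. The scheduled option remains a best one, and we recommend it.
\end{proof}

For quasi-hyperbolic discounting we have $\gamma_j=\delta$ for $j<H$, and every plan satisfies
\begin{equation}\label{eq:qh}
\tilde u(\sigma)=\delta u(\sigma)+(1-\beta)\delta c_0 .
\end{equation}
Thus $g(w)=(1-\beta)\delta\,c_{\max}(w)$, where $c_{\max}(w)$ is the largest cost of a task at $w$ and $c_{\max}(t)=0$. The decoy is simply a bonus for the hardest task at hand.

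In the translation problem $D(k)=1/(k+1)$. Let $h_N$ be the $N$-th harmonic number. At a vertex $w\in V_j$ with $N\ge1$ tasks to go, $\gamma_j=(N+1)/(N+2)$ and $g(w)=\gamma_jh_N-h_{N+1}+1$. All balances are $0$ if the reward at $w$ is
\[\frac{1-g(w)}{D(1)}=\frac2{N+1}+\frac{2h_N}{N+2},\]
a formula that also holds for $N=0$. The rewards add up to at most $2h_H+h_H^2$, which is less than $72$ for $H=1000$. So a budget of $O(\log^2H)$ suffices where every reward configuration needs $H$.

\section{Computing optimal contracts}\label{sec:opt}
We can now address the design problem.

\begin{definition}[MOTIVATING CONTRACT OPT]
Given a task graph and a discount function, compute a motivating contract of minimum budget.
\end{definition}

We write MC-OPT for short. By Theorem~\ref{th:equiv} it suffices to optimize over solvent schedules. The algorithms of this section work for arbitrary net costs and arbitrary weights $q_0\ge\dots\ge q_{H-1}>0$. To bound encoding lengths, let $K$ be the product of the absolute numerators and denominators of all non-zero numbers $p(a,w)$, $e(a)$ and $q_i$. Its length is polynomial.

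Early rewards have the larger weight, but only late rewards keep late nodes solvent. We capture this trade-off by functions of the remaining budget $b\ge0$. Let $Z_t(b)=0$. For a task $a$ and a vertex $v$ of day $i<H$, let
\begin{align}
Z_a(b)&=-e(a)+\sum_wp(a,w)\sup_{0\le b'\le b}\bigl(q_i(b-b')+Z_w(b')\bigr),\label{eq:Z}\\
Z_v(b)&=\max\{Z_a(b)\mid a\in A(v),\ Z_a(b)\ge0\},\nonumber
\end{align}
where $\max\emptyset=-\infty$. Let $\theta_a=\inf\{b\ge0\mid Z_a(b)\ge0\}$ be the {\em threshold\/} of $a$. Let $\Theta_i$ consist of $0$ and the thresholds of all tasks of day $i$ or later. A function is a {\em $\Theta_i$-step function\/} if it is constant on every interval $[\theta,\theta')$ between consecutive elements of $\Theta_i\cup\{\infty\}$. The value $-\infty$ is allowed. The next lemma shows that at most $m+1$ budgets matter, much as only few fuel levels matter in the gas station problem~\cite{KMM}.

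\begin{lemma}\label{lem:step}
Let $a$ be a task of day $i$. Every supremum in~\eqref{eq:Z} is attained in $\Theta_{i+1}$, and $Z_a(b)-q_ib$ is a $\Theta_{i+1}$-step function. Moreover, $\theta_a$ is finite, and $Z_a(b)\ge0$ if and only if $b\ge\theta_a$.
\end{lemma}
\begin{proof}
Set $q_H=0$. We prove along with the lemma that $Z_v(b)-q_ib$ is a $\Theta_i$-step function for $v\in V_i$, and that it is finite for large $b$. This is clear for $t$.

Assume it for day $i+1$. Since $q_i\ge q_{i+1}$, the function $Z_w(b')-q_ib'$ is non-increasing on each interval defined by $\Theta_{i+1}$. Its supremum over $[0,b]$ is therefore attained at a left endpoint. Hence $Z_a(b)-q_ib$ is a non-decreasing $\Theta_{i+1}$-step function that is finite for large $b$. So $Z_a$ is non-decreasing, right-continuous and unbounded, which proves the claims on $\theta_a$. Finally, $Z_v(b)=\max\{Z_a(b)\mid a\in A(v),\ \theta_a\le b\}$, which completes the induction.
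\end{proof}

\begin{lemma}\label{lem:budget}
A solvent schedule that starts with task $a$ and has a budget of at most $b$ exists if and only if $b\ge\theta_a$. In this case the largest initial balance of such a schedule is $Z_a(b)$, and it is attained without lotteries and with $O(nm^2)$ nodes.
\end{lemma}
\begin{proof}
Let $x$ be the first node of such a schedule. We show $z(x)\le Z_a(b)$ by backward induction. After a successor $x'$ that copies $w$, at most $b'=b-r(x')$ is paid. Since $z(x')\ge0$, the induction hypothesis gives $z(x')\le Z_w(b')$. Comparing~\eqref{eq:balance} with~\eqref{eq:Z} yields $0\le z(x)\le Z_a(b)$, and thus $b\ge\theta_a$.

Conversely, let $b\ge\theta_a$. Perform $a$. On outcome $w$, choose a maximizer $b'\in\Theta_{i+1}$ in~\eqref{eq:Z} and pay $b-b'$. Then continue in the same way with budget $b'$ and a task that attains $Z_w(b')$. This value is finite because $Z_a(b)$ is, and hence it is non-negative. By induction it is the balance at that node, and the initial balance is $Z_a(b)$. A node has to record only its vertex and the two budgets before and after the last payment.
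\end{proof}

\begin{theorem}\label{th:budget}
MC-OPT can be solved exactly in polynomial time. The computed contract uses no lotteries.
\end{theorem}
\begin{proof}
Going backwards through the days, we store every function $Z_a(b)-q_ib$ by its at most $m+1$ step values. By Lemma~\ref{lem:step} these are obtained from~\eqref{eq:Z} by maximizing over $\Theta_{i+1}$. The threshold $\theta_a$ either belongs to $\Theta_{i+1}$ or equals $-S/q_i$ for a step value $S$, so we find it by scanning the intervals.

The numbers of one day arise from those of the next by additions and by at most three successive multiplications or divisions by probabilities and weights. Hence their common denominator and their magnitude grow by a factor of $K^{O(1)}$ per day, up to a constant. All encoding lengths remain polynomial.

By Theorem~\ref{th:equiv} and Lemma~\ref{lem:budget}, the minimum budget is $\min_{a\in A(s)}\theta_a$. We build the schedule of Lemma~\ref{lem:budget} and add the decoys.
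\end{proof}

In the model of Kleinberg and Oren, a schedule without lotteries is a path. All weights equal $\beta$, so all rewards can be moved to its end. This gives a closed formula.

\begin{corollary}
If $G$ is deterministic and $D(k)=\beta$ for $k\ge1$, then the minimum budget is
\[\frac1\beta\,\min_P\,\max_{P'}\sum_{(v,w)\in P'}\bigl(c(v,w)-(1-\beta)c_{\max}(w)\bigr),\]
where $P$ ranges over the paths from $s$ to $t$ and $P'$ over the suffixes of $P$.
\end{corollary}

When outcomes are random, the designer may care about the average case rather than the worst. The following algorithm uses lotteries. It follows the approach of~\cite{ZCC}. We give a full proof because we need an explicit schedule of polynomial size.

\begin{theorem}\label{th:exp}
Given a task graph and a discount function, a motivating contract of minimum expected payment can be computed in polynomial time.
\end{theorem}
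\begin{proof}
We identify a schedule with its first node $x$. Let $P(x)$ be its expected payment and call $\ell_x(\lambda)=P(x)-\lambda z(x)$ its {\em line}. An {\em $a$-schedule\/} starts with task $a$ and has a non-negative balance at all nodes except possibly the first. For a task $a$ of day $i$ and $0\le\lambda\le1/q_i$, let $\varphi_a(\lambda)$ be the infimum of $\ell_x(\lambda)$ over all $a$-schedules. By~\eqref{eq:balance},
\[\ell_x(\lambda)=\lambda e(a)+\E\bigl[(1-\lambda q_i)r(x')+\ell_{x'}(\lambda)\bigr].\]
To attain $\varphi_a(\lambda)$, it therefore suffices to pay nothing for $a$ and to continue from each outcome with a solvent schedule whose line is lowest at $\lambda$.

Going backwards through the days, we compute for every task $a$ a number $\lambda_a\in[0,1/q_i]$ and a solvent $a$-schedule $x_a$ with
\begin{equation}\label{eq:slack}
\ell_{x_a}(\lambda_a)=\varphi_a(\lambda_a)\qquad\text{and}\qquad\lambda_az(x_a)=0 .
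\end{equation}
These conditions have two consequences.
\begin{enumerate}
\item[(i)] If $0\le\lambda\le\lambda_a$, then $x_a$ has the lowest line at $\lambda$ among the solvent $a$-schedules $x$. Indeed, $\ell_x(\lambda)\ge\ell_x(\lambda_a)\ge\ell_{x_a}(\lambda_a)=\ell_{x_a}(\lambda)$.
\item[(ii)] If $\lambda>\lambda_a$, then every $x$ that attains $\varphi_a(\lambda)$ is solvent. Indeed, $\ell_x(\lambda)\le\ell_{x_a}(\lambda)\le\ell_{x_a}(\lambda_a)\le\ell_x(\lambda_a)$, so $z(x)\ge0$.
\end{enumerate}
By (i) with $\lambda=0$, the cheapest $x_a$ with $a\in A(s)$ is an optimal solvent schedule. Theorem~\ref{th:equiv} turns it into an optimal contract.

Fix a task $a$ of day $i$ and suppose that all later days have been processed. Any $\lambda\le1/q_i$ is also admissible on later days, so one backward pass evaluates $\varphi_a(\lambda)$. For a later task $a'$ the pass uses $x_{a'}$ if $\lambda\le\lambda_{a'}$. Otherwise it performs $a'$ without payment and continues with the schedules chosen for the outcomes. At each vertex it keeps the lowest line. This is correct by (i) and (ii). The resulting $a$-schedule has at most one new node per vertex and pays nothing before it enters some $x_{a'}$. We call the finitely many $a$-schedules of this form {\em basic}.

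We first evaluate $\varphi_a(0)$. If the result is solvent, we take it as $x_a$ and set $\lambda_a=0$. If not, we evaluate $\varphi_a(1/q_i)$. If the result has balance $z<0$, we add a reward of $-z/q_i$ after the first task, using fresh copies of the successor nodes. This raises the balance to $0$ and leaves the line unchanged at $1/q_i$. So~\eqref{eq:slack} holds with $\lambda_a=1/q_i$.

In the remaining case we bisect. We maintain $\lambda^-<\lambda^+$ and basic minimizers $x^-,x^+$ at these points with $z(x^-)<0\le z(x^+)$. Let $\Delta>0$ be a lower bound on the distance between distinct values of $\lambda$ at which lines of basic schedules cross. We stop when $\lambda^+-\lambda^-<\Delta$. The lines of $x^-$ and $x^+$ cross at some $\lambda_a\in[\lambda^-,\lambda^+]$, and both attain $\varphi_a(\lambda_a)$. Otherwise a basic line would lie below them at $\lambda_a$. It would cross the first in $[\lambda^-,\lambda_a)$ and the second in $(\lambda_a,\lambda^+]$, contradicting the choice of $\Delta$. Let $x_a$ perform $a$ and then continue as $x^-$ or as $x^+$, by a lottery that makes its balance $0$. Then~\eqref{eq:slack} holds.

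Every task adds $O(n)$ nodes. It remains to bound the numbers. Each $z(x_{a'})$ is $0$ or the balance of a basic schedule. By induction, the balance of a basic schedule of day $i$ is therefore a multiple of $K^{-(H-i)}$, of absolute value at most $\sum_{a'}|e(a')|$. Its expected payment is a combination of the numbers $P(x_{a'})$, with non-negative coefficients that are multiples of $K^{-H}$ and sum to at most $1$. The added reward and the lottery probabilities depend only on balances and on $q_i$. So each task multiplies the common denominator of all payments by a number of polynomial length, and it raises the largest payment by at most $\sum_{a'}|e(a')|/q_{H-1}$. All lines thus have coefficients of polynomial length, and we can choose $\Delta$ with $\log(1/\Delta)$ polynomial.
\end{proof}

\section{Motivation with limited means or knowledge}\label{sec:limits}
The decoys of Section~\ref{sec:equiv} may promise far more than the budget. A teacher who has only a certificate to award cannot make such promises. Suppose therefore that every vertex $v$ has a given prize $\rho(v)\ge0$, and that there is a fee limit $f\in[0,\infty]$. In a {\em restrictive contract}, every copy of $v$, visited or not, has a reward of at most $\rho(v)$. A copy of a task $a$ may have any finite cost between $c(a)$ and $c(a)+f$. With a single prize for completion, the case $f=0$ contains the motivating subgraphs of~\cite{KO,AK}, and the case $f=\infty$ contains the penalty schemes of~\cite{AK2}.

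\begin{definition}[RESTRICTIVE CONTRACT]
Given a task graph, a discount function, prizes and a fee limit, find a motivating restrictive contract or report that none exists.
\end{definition}

\begin{theorem}\label{th:restr}
RESTRICTIVE CONTRACT can be solved in polynomial time.
\end{theorem}
\begin{proof}
For $w\notin\{s,t\}$ let $F_w(y)$ be the maximum of $\tilde u(\sigma)$ over all plans $\sigma$ with $u(\sigma)\le y$ that start at a copy of $w$ in some restrictive contract. Let $F_t=0$.

We compute $F_w(y)$ by one linear program for each first task. It has a variable $\xi_a\ge0$ for the probability of performing $a$. On the first day this is $1$ for the chosen task and $0$ for all others. For every later vertex $v$ let $\xi_v=\sum_a\xi_ap(a,v)$, and require $\sum_{a\in A(v)}\xi_a=\xi_v$ unless $v=t$. Further variables give the expected reward at $v$, which lies in $[0,\rho(v)\xi_v]$, and the expected fee of each day, which lies between $0$ and $f$. Both $u$ and $\tilde u$ are linear in these variables, and $\tilde u$ is bounded from above. Every plan yields a solution. Conversely, a solution is realized by a schedule with $O(m)$ nodes, in which a lottery selects $a\in A(v)$ with probability $\xi_a/\xi_v$ on arrival at $v$.

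Call $t$ {\em viable\/} and set $Y(t)=0$. Going backwards, let
\[Y(v)=\max_a\Bigl(-c(a)+\sum_wp(a,w)\bigl(D(1)\rho(w)+F_w(Y(w))\bigr)\Bigr),\]
where $a$ ranges over the tasks at $v$ all of whose outcomes are viable. Call $v$ viable if $Y(v)\ge0$. We claim that a motivating restrictive contract exists if and only if $s$ is viable.

($\Longrightarrow$) We show by backward induction that $y(x)\le Y(v)$ for every visited copy $x$ of $v$. As $y(x)\ge0$, this makes $v$ viable. Let $x'$ be a successor under the recommended option, and let it be a copy of $w$. By induction $w$ is viable and all plans at $x'$ have $u\le Y(w)$. Thus $\tilde y(x')\le F_w(Y(w))$, and the claim follows from~\eqref{eq:option}.

($\Longleftarrow$) Create one main node with reward $\rho(v)$ for every viable $v$. We construct the menus backwards so that this node has $y=Y(v)$ and, unless $v=s$, also $\tilde y=F_v(Y(v))$. The recommended option is a task that attains $Y(v)$. It carries no fee and leads to main nodes, so its value is $Y(v)$ by~\eqref{eq:option}. For $v\ne s$, this shows that the maximum defining $F_v(Y(v))$ is over a non-empty set. We add a schedule that attains it as a second option. Its value is at most $Y(v)$, so both equations hold and the agent follows the recommendation.

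A basic solution of each linear program is an affine function of $Y(w)$ whose coefficients have polynomial length, independently of $Y(w)$. Hence each vertex adds only polynomially many bits to the common denominator and the magnitude of the values $Y$.
\end{proof}

For a single prize $r$, feasibility is monotone in $r$. So bisection finds the least sufficient prize up to any $\varepsilon>0$, in time polynomial in the input and $\log(1/\varepsilon)$. Compared with an optimal subgraph or penalty scheme we thus lose nothing, whereas the algorithms of~\cite{AK} and~\cite{AK2} lose factors of $1+\sqrt n$ and $2$.

We now return to unrestricted rewards without fees and limit the designer's knowledge. Let $D(k)=\beta\delta^k$, where $\beta$ is known only to lie in a finite set $B$. One contract must motivate all these types of agents. It may announce a separate recommendation for each type. We assume that $s$ has a single task, which we think of as signing the contract.

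\begin{theorem}\label{th:pop}
Given $\delta$, $B$ and a task graph with a single task at $s$, a contract that motivates every type in $B$ within the smallest common budget can be computed in polynomial time.
\end{theorem}
\begin{proof}
First fix $\beta$ and $b$. Let $N_t=0$. For tasks with $\theta_a\le b$, and for vertices that have such a task, define
\begin{align*}
M_a&=\max\Bigl\{0,\,-c(a)+\sum_wp(a,w)N_w\Bigr\},\\
N_w&=\delta\min\{M_{a'}+(1-\beta)c(a')\mid a'\in A(w),\ \theta_{a'}\le b\}.
\end{align*}
By Lemma~\ref{lem:budget}, $N_w$ is defined for every outcome of $a$. Consider the motivating contracts of budget at most $b$ in which the agent starts with task $a$ of day $i$. We claim that the values $y(x)$ of their first nodes form the interval $[M_a,Z_a(b)/\Gamma_i]$, and that each is attained with a single option at $x$.

The upper bound follows from Theorem~\ref{th:equiv} and Lemma~\ref{lem:budget}, and it is attained. For the lower bound, let $x'$ be a successor that copies $w\ne t$, with recommended task $a'$. Then $\theta_{a'}\le b$, and~\eqref{eq:qh} and induction give $\tilde y(x')\ge\delta y(x')+(1-\beta)\delta c(a')\ge N_w$. So $y(x)\ge M_a$ by~\eqref{eq:option}. Next consider the option that pays nothing for $a$ and continues at each $w$ with a contract that attains the minimum in $N_w$ and has a single first option. By~\eqref{eq:qh} its value is exactly $-c(a)+\sum_wp(a,w)N_w$. Since~\eqref{eq:option} is linear in the distribution of $x'$, lotteries between this option and the one of value $Z_a(b)/\Gamma_i$ produce every value in between. This proves the claim.

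Now let $a$ be the task at $s$. An option at the first node has the value $-c(a)+\beta W$, where $W$ does not depend on $\beta$. So all types choose options with the same, largest $W$. Conversely, suppose that every type has its own motivating contract with a single first option, and that $W$ is the same for all of them. Merging the first nodes then gives a contract for all types. Hence a budget $b$ suffices if and only if $b\ge\theta_a^\beta$ for all $\beta\in B$ and
\[\max_{\beta\in B}\frac{M_a^\beta+c(a)}{\beta}\le\min_{\beta\in B}\frac{Z_a^\beta(b)+c(a)}{\beta},\]
where the superscript indicates the type. The thresholds of all types divide $[0,\infty)$ into at most $|B|m+1$ left-closed intervals. On each of them the left side is constant and every $Z_a^\beta$ is affine and increasing. So we find the least feasible $b$ by scanning the intervals. The construction above needs one minimizing and one maximizing contract per task and type. These can be shared, so the total size is polynomial.
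\end{proof}

In this contract the types are indifferent when they sign. If tiny fees are allowed, the choice can be made strict. Charge $\varepsilon\beta'^2/2$ for the option meant for $\beta'$, and raise the reward that follows it by $\varepsilon\beta'/\delta$. Type $\beta$ then gains $\varepsilon(\beta^2-(\beta-\beta')^2)/2$, which is largest only for $\beta'=\beta$.

\section{The complexity of motivating sophisticated agents}\label{sec:soph}
A sophisticated agent evaluates an option by what it will really do afterwards. Deleting the options that it does not take changes nothing. So the designer has to find a schedule whose unique plan has a non-negative value at every node. We call such a schedule {\em honest}. The same problem arises for a naive agent if the designer insists that the agent's plans come true.

\begin{definition}[HONEST SCHEDULE]
Given a task graph, a discount function and a number $b$, decide whether there is an honest schedule with a budget of at most $b$.
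\end{definition}

\begin{proposition}
For quasi-hyperbolic discounting, an honest schedule of minimum budget or of minimum expected payment can be computed in polynomial time.
\end{proposition}
\begin{proof}
Let $x$ be a node of day $i$ with task $a$, and let $a'$ be the task at its successor $x'$, with $c(a')=0$ on day $H$. By~\eqref{eq:option} and~\eqref{eq:qh},
\[\delta^iy(x)=-\delta^ic(a)+\E\bigl[\beta\delta^{i+1}r(x')+(1-\beta)\delta^{i+1}c(a')+\delta^{i+1}y(x')\bigr].\]
Split $a$ into two consecutive steps. The first leads to a new vertex private to $a$ and has net cost $-(1-\beta)\delta^ic(a)$ and weight $\beta\delta^i$. The second has the outcomes of $a$, net cost $\delta^ic(a)$ and weight $\beta\delta^{i+1}$.

The first step has non-positive net cost and the same weight as the step before it. So a reward or lottery between the two steps can be moved in front of the first without harming solvency. On day $0$ we drop the reward and fix a cheapest result of the lottery instead. After that, the balance before the second step is $\delta^iy(x)$, and the balance before the first is no smaller. Hence solvent schedules of the split graph correspond to honest schedules of $G$. The weights are non-increasing, so the algorithms of Section~\ref{sec:opt} apply.
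\end{proof}

In contrast to the naive case, this does not extend to all discount functions. Call $D$ an {\em infinite mixture\/} if $D(k)=\int\delta^k\,d\mu(\delta)$ for all $k\ge0$, where $\mu$ is a probability measure on $[0,1]$ with infinite support. Hyperbolic discounting is an example, since $1/(1+\kappa k)=\int_0^1(\xi^\kappa)^k\,d\xi$.

\begin{lemma}\label{lem:hankel}
If $D$ is an infinite mixture, then the matrix $(D(k+i+l))_{0\le i,l<L}$ is non-singular for all $k\ge0$ and $L\ge1$, and $D(k+1)/D(k)$ is strictly increasing in $k$.
\end{lemma}
\begin{proof}
The quadratic form of the matrix is $\int\delta^k(\sum_lx_l\delta^l)^2\,d\mu$. It is positive for $x\ne0$, because a non-zero polynomial has finitely many roots. For $L=2$ this gives $D(k)D(k+2)>D(k+1)^2$.
\end{proof}

\begin{theorem}\label{th:hard}
Fix an infinite mixture $D$ whose values $D(k)$ are rational and computable in time polynomial in $k$, such as $D(k)=1/(k+1)$. Then HONEST SCHEDULE is PSPACE-hard, and it is NP-hard for deterministic task graphs. The same holds if $b$ bounds the expected payment.
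\end{theorem}
\begin{proof}
We reduce from the PSPACE-complete problem of deciding whether a quantified Boolean formula in prenex conjunctive normal form is true~\cite{SM}. Let the formula have $\nu$ variables, numbered in the order of their quantifiers, and assume that no clause contains a variable twice. Let $L$ be $3\nu$ plus the number of clauses. We set $H=(\nu+1)L+1$ and $b=1$.

The task graph is a series of blocks.
\begin{itemize}
\item For each variable $j$ there is a {\em quantifier block}. On day $3j-3$ the walk branches according to a bit $\alpha_j$. For an existential variable there are two tasks of equal cost. For a universal variable there is one task with two equally likely outcomes. Each branch has one task on each of the days $3j-2$ and $3j-1$, and then the branches merge.
\item Each of the days $3\nu,\dots,L-1$ belongs to one clause and has a single task.
\item For each variable $j$ there is an {\em assignment block\/} on the days $jL,\dots,(j+1)L-1$. It consists of two parallel paths, which correspond to a bit $\tau_j$.
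\item On day $H-1$ there is a single final task.
\end{itemize}
We will choose the costs so that the agent itself checks the formula. In the quantifier blocks it insists on $\tau=\alpha$, and on the day of a clause it insists that $\tau$ satisfies the clause.

For a vector $d$ indexed by the days $0,\dots,H-1$, let $(Td)_i=\sum_{l\ge i}D(l-i)d_l$. Suppose that a walk has the cost vector $c$ and pays only a reward of $1$ on day $H$. Then its value on day $i$ is $u_i=D(H-i)-(Tc)_i$.

We first define positive base costs $\bar c$ with values $\bar u_i\ge0$. They play the role of the geometric prices in~\cite{AK}. Let $\bar c_{H-1}=D(1)$, so that $\bar u_{H-1}=0$. For $i=H-2,\dots,0$ consider
\[S_i=D(H-i)-\sum_{l>i}D(l-i)\bar c_l .\]
With $\gamma=D(H-i)/D(H-i-1)$, Lemma~\ref{lem:hankel} gives $D(l-i)<\gamma D(l-i-1)$ for $i<l<H$. Hence $S_i>\gamma\bar u_{i+1}\ge0$. Set $\bar c_i=S_i$ for $i<L$ and $\bar c_i=S_i/2$ otherwise. Then $\bar u_i=0$ for $i<L$ and $\bar u_i>0$ for $L\le i<H-1$.

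Next we define three kinds of perturbations. Let $s_{ij}$ be $1$ or $-1$ if day $i$ belongs to a clause in which variable $j$ occurs positively or negatively, respectively. Otherwise let $s_{ij}=0$.
\begin{itemize}
\item The vector $d^j$ has the entries $1+D(1)$ on day $3j-2$ and $-1$ on day $3j-1$, and is zero elsewhere. Thus $(Td^j)_{3j-2}=1$, $(Td^j)_{3j-1}=-1$ and $(Td^j)_i=0$ for $i\ge3j$.
\item The vector $\hat d^j$ is supported on the $j$-th assignment block and satisfies $(T\hat d^j)_i=s_{ij}-(Td^j)_i$ for all $i<L$. This system has the matrix $(D(jL+l-i))_{0\le i,l<L}$. After reversing the rows, Lemma~\ref{lem:hankel} shows that it is non-singular.
\item The vector $d^0$ is supported on the days before $L$. It satisfies $(Td^0)_i=0$ for $i<3\nu$. On the day of a clause, $(Td^0)_i$ is the number of its negative literals minus $1$. This system is triangular with unit diagonal.
\end{itemize}
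The walk with bits $\alpha$ and $\tau$ receives the cost vector
\[c=\bar c-\varepsilon\Bigl(d^0+\sum_{j=1}^\nu\bigl(\alpha_jd^j+\tau_j\hat d^j\bigr)\Bigr).\]
The cost of a day depends only on the branch taken in its own block, so this defines costs for the tasks. We choose $\varepsilon>0$ so small that on every walk all costs are positive and $u_i>0$ for $L\le i<H-1$. All vectors solve linear systems of polynomial encoding length. So they and a suitable $\varepsilon$ can be computed in polynomial time. On the remaining days we have $u_{H-1}=0$ and
\begin{align}
u_i&=\varepsilon\sum_{j=1}^\nu(Td^j)_i(\alpha_j-\tau_j)&&\text{for }i<3\nu,\label{eq:quant}\\
u_i&=\varepsilon\,(\text{number of literals true under $\tau$}-1)&&\text{on the day of a clause.}\label{eq:clause}
\end{align}

($\Longrightarrow$) Suppose that the formula is true. Choose the existential bits $\alpha_j$ by a winning strategy, set $\tau=\alpha$ and pay $1$ on day $H$. Then $u_i\ge0$ on every walk and every day. So this schedule is honest and has budget $1$.

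($\Longleftarrow$) Suppose that an honest schedule has an expected payment of at most $1$. This includes the case that its budget is at most $1$. Unfold it into a tree. At every node of day $H-1$ the expected final reward is at least $1$, since the final task costs $D(1)$. It is therefore exactly $1$, and no other reward is paid. Consequently the value at a node of day $i$ is the conditional expectation of $u_i$.

We show by backward induction on $j$ that $\tau_j=\alpha_j$ with probability $1$. Consider~\eqref{eq:quant} on the days $3j-2$ and $3j-1$, when $\alpha_j$ is already determined. The terms with $j'<j$ vanish by the choice of $d^{j'}$, and those with $j'>j$ vanish by induction. So at a node of day $3j-2$ with $\alpha_j=0$, the conditional expectation of $-\tau_j$ is non-negative, which forces $\tau_j=0$. At a node of day $3j-1$ with $\alpha_j=1$, that of $\tau_j-1$ is non-negative, which forces $\tau_j=1$.

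On the day of a clause all of $\alpha$ is determined. By~\eqref{eq:clause}, every $\alpha$ of positive probability thus satisfies all clauses. A prefix of $\alpha$ with positive probability has at least one such extension at an existential variable, and it has both at a universal variable. Hence the formula is true.

If all quantifiers are existential, then the task graph is deterministic and we have a reduction from SAT.
\end{proof}

\section{Conclusions}
The intractability of motivating a naive agent is due to static incentives. Once the designer may use menus and memory, optimal incentives can be computed in polynomial time, whatever the discount function and even under uncertain outcomes. For a sophisticated agent the discount function matters: the problem is in P for quasi-hyperbolic discounting and PSPACE-hard for hyperbolic discounting.

Several questions remain. The reduction of Theorem~\ref{th:hard} uses exponentially small cost differences, so it leaves the approximability of honest schedules open. Theorem~\ref{th:pop} relies on all types agreeing about the future, and we do not know how to serve a population whose discount functions differ arbitrarily. Finally, our designer observes which task the agent performs. It would be interesting to know what survives when only the outcomes are visible.

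\end{document}
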